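# Quadratic Derivative Schrödinger Equations with Random Data and No Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrödinger equations with quadratic derivative nonlinearities can be ill-posed in every Sobolev space, and their general theory assumes spatial decay of the data. We show that for random data this assumption can be dropped. If the data is a sum of independent mean zero pieces supported in unit cubes, then the equation is almost surely locally well-posed in $H^s(\mathbb R^n)$, $s>n/2+3$, for data of any size and in every dimension. For $n\ge6$, small smooth data of this kind give global scattering solutions with high probability. When the randomness consists of signs, the good signs have full measure but may form a meagre set.

## 1. Introduction

We study the Cauchy problem
$$iu_t+\Delta u=P(u,\bar u,\nabla u,\nabla\bar u),\qquad u(0)=u_0,\tag{1.1}$$
where $u:\mathbb R\times\mathbb R^n\to\mathbb C$ and $P$ is an arbitrary polynomial without constant or linear terms.

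The main obstruction is already visible in the linear equation $iu_t+\Delta u=c(x)\cdot\nabla u$. Mizohata [M] proved that its $L^2$ well-posedness requires
$$\sup_{x,\ |e|=1,\ R>0}\Big|\operatorname{Re}\int_0^Rc(x+\ell e)\cdot e\,d\ell\Big|<\infty.\tag{1.2}$$
The integral governs the amplification of a fast wave packet along a ray. If $P$ is quadratic, then $c$ is linear in $u$, and no Sobolev norm controls (1.2). Accordingly, Christ [Ch] showed that for $n=1$ the equation with $P=uu_x$ is ill-posed in every $H^s$. Kondo and Okamoto [KO] characterized the one-dimensional equations which are well-posed in $H^s$, $s>5/2$. For all the others they found a dense set of data with no solution.

The general positive results therefore assume decay. Kenig, Ponce and Vega [KPV1, KPV2] and Chihara [C] work in weighted spaces. Bejenaru [B1, B2] lowered both the weight and the regularity for small data in two dimensions. Bejenaru and Tataru [BT] treat large data for $n\ge2$, with $s>n/2+1$ for nonlinearities quadratic in the gradient, assuming that local norms are summable along every line. Marzuola, Metcalfe and Tataru [MMT] treat quasilinear equations with local norms summable over all cubes.

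For smooth data, each of these hypotheses makes $u_0$ absolutely integrable on every line. Conditionally convergent integrals have been allowed for particular nonlinearities in one dimension, see [O, S, A]. Global results for small data, such as [HMN], also use weights.

Our question is whether decay is needed for typical $H^s$ data, or only for exceptional ones. Since the work of Bourgain [Bo] and Burq and Tzvetkov [BuT], random data have been used to lower the regularity threshold of equations which are well-posed for smooth data. See [HO, Br] for derivative nonlinearities. Here the obstruction is present at every regularity, and we know of no probabilistic result which removes it. We will show that it is almost surely absent.

Let $Q_k=k+[-1,1]^n$ for $k\in\mathbb Z^n$. We consider data of the following type.

**(H)** *$u_0=\sum_kf_k$, where the $f_k$ are independent $H^s$-valued random variables with $\operatorname{supp}f_k\subset Q_k$, $\mathbb Ef_k=0$, and $\delta^2:=\sum_k\mathbb E\|f_k\|_{H^s}^2<\infty$.*

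Since $\mathbb E\|u_0\|_{H^s}^2=\delta^2$, the last condition asks for nothing beyond a finite second moment in $H^s$. The basic example is Murphy's physical space randomization [Mu] of an arbitrary $f\in H^s$. There $f_k=g_k\psi_kf$, where $(\psi_k)$ is a partition of unity and the $g_k$ are independent signs or Gaussians.

Throughout the paper $s>n/2+3$, and we fix $r$ with $n/2<r<s-3$. In Section 3 we define a norm $\mathcal M^\sigma$ for functions of $x$ and a seminorm $[a]$ for coefficients on $[0,T]\times\mathbb R^n$. Both measure integrals along rays, without absolute values. Our results rest on three estimates. The first concerns the operator
$$Lv=v_t-i\Delta v-a\cdot\nabla v-b\cdot\nabla\bar v .$$

**Theorem 1.** *Let $T\le\frac12$. Assume that $[a]<\infty$ and*
$$K:=\|(a,b)\|_{L^\infty H^{s-1}}+\|\partial_t(a,b)\|_{L^\infty H^{s-3}}<\infty .$$
*For $0\le\sigma\le s-1$, $v_0\in H^\sigma$ and $h\in L^1H^\sigma$, the problem $Lv=h$, $v(0)=v_0$ has a solution in $C([0,T];H^\sigma)$. It is unique in $L^\infty L^2$, and*
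$$\|v\|_{L^\infty H^\sigma}\le C_1e^{C_2T}\big(\|v_0\|_{H^\sigma}+\|h\|_{L^1H^\sigma}\big).\tag{1.3}$$
*Here $C_1$ depends only on a bound for $[a]$, and $C_2$ on bounds for $[a]$ and $K$. If*
$$\varepsilon:=[a]+\|a\|_{L^\infty H^{r+1}_{ul}}+\|b\|_{L^\infty W^{2,\infty}}+\|b_t\|_{L^\infty L^\infty}\le1,$$
*then, uniformly in $K$,*
$$\|v-e^{it\Delta}v_0\|_{L^\infty L^2}\lesssim\varepsilon\|v_0\|_{L^2}+\|h\|_{L^1L^2}.\tag{1.4}$$

The second estimate shows that the nonlinearity preserves the ray condition. We write $U=(u,\bar u,\nabla u,\nabla\bar u)$.

**Theorem 2.** *a) If $\sigma'>\max(\sigma,n/2)$, then $\|gh\|_{\mathcal M^\sigma}\lesssim\|g\|_{H^{\sigma'}}\|h\|_{H^{\sigma'}}$.*

*b) Let $A$ be a polynomial without constant term, and let $T\le\frac12$. Assume that*
$$\|u(0)\|_{H^s}+\|u(0)\|_{\mathcal M^{r+2}}\le M,\qquad\|u\|_{L^\infty H^s}+\|(\partial_t-i\Delta)u\|_{L^\infty(H^{s-1}\cap\mathcal M^{r+2})}\le M'.$$
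*Then $[A(U)]\le C_A(M+T^{1/2}M')$, where $C_A$ is an increasing function.*

The third estimate says that Mizohata's condition holds almost surely, on all rays at once.

**Theorem 3.** *Under (H), $\mathbb E\|u_0\|_{\mathcal M^\sigma}^2\lesssim\delta^2$ for every $\sigma<s$.*

Combining the three gives our main result.

**Theorem 4.** *Let $n\ge1$ and $s>n/2+3$, and assume (H). Almost surely there is a $T>0$ such that (1.1) has a solution $u\in C([0,T];H^s)$, unique in $L^\infty([0,T];H^s)$. The solutions with truncated data $\sum_{|k|\le j}f_k$, and those with mollified data, exist on $[0,T]$ and converge to $u$ in $C([0,T];H^s)$.*

In high dimensions the solutions with small data are global.

**Theorem 5.** *Let $n\ge6$ and $s\ge50n+150$, and assume (H). With probability at least $1-C\delta^2$, the solution extends to $C(\mathbb R;H^s)$, and $e^{-it\Delta}u(t)$ converges in $H^s$ as $t\to\pm\infty$.*

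Neither statement holds for all realizations.

**Theorem 6.** *Let $P=u\,\partial_1u$ and $s>n/2+3$. There are functions $f_k$ with disjoint supports in $Q_k$, and with $\sum\|f_k\|_{H^s}^2$ arbitrarily small, with the following property. For a dense $G_\delta$ set of signs $\omega\in\{\pm1\}^{\mathbb Z^n}$, the data $\sum\omega_kf_k$ admits no solution in $L^\infty([0,T];H^s)$ for any $T>0$.*

By Theorem 4, the same data admit a solution for almost every $\omega$. For no choice of signs are they absolutely integrable on the $x_1$-axis, so the decay hypotheses recalled above fail for all of them.

We now outline the proofs. On one fixed ray, (1.2) is a random series with square summable terms, so the difficulty is the supremum over all rays. The segments in $\mathbb R^n$ form a family with finitely many parameters. By the Vapnik–Chervonenkis theory, its covering numbers are polynomial with respect to every probability measure [D]. We apply this to the measure given by the mass of the data, which gives a bound that does not depend on how far that mass is spread.

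The resulting coefficients are not integrable along rays, so local smoothing cannot absorb them. We split a solution into wave packets supported in unit frequency cubes, each with its own direction of travel, as in [B1, BT]. We then correct the packets by exponential factors, as in [M, BT]. Our exponent solves a Schrödinger equation in the frame of the packet, as in the Rytov approximation of wave optics. The errors involve only its gradient, and no absolute integrability is used.

The proof of Theorem 5 follows the energy and decay scheme of Klainerman and Ponce [KlP]. It uses the fact, exploited in [Mu, NY], that randomized free waves decay almost like localized ones. Integration along a ray costs one dimension of dispersion, which is why we need $n\ge6$.

Several questions remain. We need two more derivatives than [BT], and we do not expect $n/2+3$ to be optimal. We made no attempt to optimize the regularity in Theorem 5, and its proof does not cover $n=4,5$. For quasilinear equations the rays themselves depend on the data, and our entropy bound does not apply.

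## 2. Proof of the main theorem

In this section we assume Theorems 1–3. We also use two elementary facts from Section 3: $(1-\Delta)^{-1}$ maps $\mathcal M^\sigma$ into $\mathcal M^{\sigma+2}$, and mollifiers are uniformly bounded on $\mathcal M^\sigma$.

**Proposition 1.** *For each $M$ there is a $T\in(0,\frac12]$ with the following property. If $\|u_0\|_{H^s}+\|u_0\|_{\mathcal M^{r+2}}\le M$, then (1.1) has a solution in $C([0,T];H^s)$, unique in $L^\infty([0,T];H^s)$. On this set of data the solution map is Lipschitz in $H^{s-1}$ and continuous in $H^s$.*

*Proof.* Let $F=-iP$, $a=\partial F/\partial(\nabla u)$ and $b=\partial F/\partial(\nabla\bar u)$. Denote by $L_u$ the operator $L$ with coefficients $a(U)$, $b(U)$. In terms of $v=(1-\Delta)u$, equation (1.1) becomes
$$L_uv=N(u).\tag{2.1}$$
Here $N$ is a polynomial in the derivatives of $u,\bar u$ of order at most two, without constant or linear terms. We will use repeatedly that $H^{s-3}$ is an algebra.

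*Existence.* Set $u^0=e^{it\Delta}u_0$. Define $u^{j+1}=(1-\Delta)^{-1}v^{j+1}$ by
$$L_{u^j}v^{j+1}=N(u^j),\qquad v^{j+1}(0)=(1-\Delta)u_0 .$$
We claim that, for suitable $M_1,M_2,T$ depending only on $M$,
$$\|u^j\|_{L^\infty H^s}\le M_1,\qquad\|(\partial_t-i\Delta)u^j\|_{L^\infty(H^{s-1}\cap\mathcal M^{r+2})}\le M_2.\tag{2.2}$$

Assume (2.2) for $u^j$, and require $T^{1/2}(M_1+M_2)\le1$. Then $K\le C(M_1,M_2)$. By Theorem 2b, the constant $C_1$ for $L_{u^j}$ depends only on $M$. From (1.3) with $\sigma=s-2$ we get
$$\|u^{j+1}\|_{L^\infty H^s}\le C_1e^{C_2T}\big(M+TC(M_1)\big).$$
We choose $M_1=2C_1(M+1)$, so the right side is at most $M_1$ for small $T$. Next,
$$(\partial_t-i\Delta)u^{j+1}=(1-\Delta)^{-1}\big(a(U^j)\cdot\nabla v^{j+1}+b(U^j)\cdot\nabla\bar v^{j+1}+N(u^j)\big).$$
The bracket is a sum of products of two functions, each bounded in $H^{s-3}$ by $C(M_1)$. By Theorem 2a it is bounded in $H^{s-3}\cap\mathcal M^r$. This determines $M_2=C(M_1)$. We choose $T$ last, and (2.2) follows by induction.

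If $u,u'$ are bounded in $H^s$ and $w$ is bounded in $H^{s-2}$, then
$$\|N(u)-N(u')\|_{H^{s-3}}+\|(L_u-L_{u'})w\|_{H^{s-3}}\lesssim\|u-u'\|_{H^{s-1}}.\tag{2.3}$$
By (1.3) with $\sigma=s-3$, and after decreasing $T$, the sequence $u^j$ converges in $C([0,T];H^{s-1})$. Its limit $u$ solves (1.1) and satisfies $\|u\|_{L^\infty H^s}\le M_1$.

*Uniqueness.* Let $u\in L^\infty H^s$ be any solution with this data. Since $s-1>r+2$, Theorem 2a shows that $(\partial_t-i\Delta)u=F(U)$ is bounded in $H^{s-1}\cap\mathcal M^{r+2}$. So Theorem 1 applies to $L_u$, and (2.1) gives $u\in C([0,T];H^s)$. For two solutions we have
$$L_u(v-v')=N(u)-N(u')-(L_u-L_{u'})v'.$$
Then (1.3), (2.3) and Gronwall's inequality give uniqueness and the Lipschitz bound.

*Continuity.* Now let $u^j$ denote solutions whose data lie in the given set and converge to $u_0$ in $H^s$. Then $u^j\to u$ in $L^\infty H^{s-1}$.

Given $\theta>0$, choose $w_0\in H^{s-1}$ within $\theta$ of $v(0)$ in $H^{s-2}$, and $h\in L^1H^{s-1}$ within $\theta$ of $N(u)$ in $L^1H^{s-2}$. Let $w\in C([0,T];H^{s-1})$ solve $L_uw=h$, $w(0)=w_0$. Then $\|v-w\|_{L^\infty H^{s-2}}\lesssim\theta$, and
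$$L_{u^j}(v^j-w)=\big(N(u^j)-N(u)\big)+\big(N(u)-h\big)-(L_{u^j}-L_u)w .$$
In $H^{s-2}$, the first term is $O(\|v^j-v\|_{H^{s-2}})$ and the last one tends to zero. By (1.3) and Gronwall's inequality, $\limsup_j\|v^j-v\|_{L^\infty H^{s-2}}\lesssim\theta$. ∎

*Proof of Theorem 4.* The partial sums $u_0^j=\sum_{|k|\le j}f_k$ converge to $u_0$ in $H^s$ almost surely. Their norms in $H^s\cap\mathcal M^{r+2}$ form a submartingale, which is bounded in $L^2$ by Theorem 3. By Doob's inequality these norms are almost surely bounded. The same bound holds for $u_0$, and up to a constant for its mollifications. Now apply Proposition 1. ∎

## 3. Definition of the spaces

We write $\Lambda=(1-\Delta)^{1/2}$, $\|f\|_{H^\sigma}=\|\Lambda^\sigma f\|_{L^2}$ and $Q=Q_0$. Implicit constants may depend on $n$, $P$ and the exponents.

Let $\psi_k=\psi(\cdot-k)$ be a smooth partition of unity with $\operatorname{supp}\psi\subset Q$. Let $\chi_k=\chi(\cdot-k)$, where $\chi\in C_c^\infty$ equals $1$ on $Q$. For these, as for the translates of any test function,
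$$\sum_k\|\chi_kf\|_{H^\sigma}^2\lesssim\|f\|_{H^\sigma}^2.\tag{3.1}$$
We will use the standard commutator bound
$$\|[\Lambda^\sigma,a]\nabla v\|_{L^2}\lesssim\|a\|_{H^{s-1}}\|v\|_{H^\sigma},\qquad0\le\sigma\le s-1,\tag{3.2}$$
and the Kato–Ponce inequality [KaP],
$$\|[\Lambda^\sigma,a]g\|_{L^2}\lesssim\|\nabla a\|_{L^\infty}\|g\|_{H^{\sigma-1}}+\|a\|_{H^\sigma}\|g\|_{L^\infty},\qquad\sigma>0.\tag{3.3}$$

The uniformly local norm is $\|f\|_{H^\sigma_{ul}}=\sup_y\|\chi f(\cdot+y)\|_{H^\sigma}$. The space $H^r_{ul}$ is a Banach algebra which contains the constants and acts on $H^r$ by multiplication.

Let $S_\mu$, $\mu=1,2,4,\dots$, be the Littlewood–Paley projections, with real even symbols supported in $|\eta|\le2\mu$. Bernstein's inequality gives $\|S_\mu f\|_{H^\sigma_{ul}}\lesssim\mu^\sigma\|S_\mu f\|_{L^2_{ul}}$ for $\sigma\ge0$.

By a *segment* we mean a bounded line segment $\gamma$ in the slab $\{(y,\beta)\in\mathbb R^n\times[-1,1]\}$. We denote by $|dy|$ the length element of its projection to $\mathbb R^n$. For $f\in L^2$ we set
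$$X_\gamma f(x)=\int_\gamma(e^{i\beta\Delta}f)(x+y)\,|dy|,\qquad\|f\|_{\mathcal M^\sigma}=\sum_\mu\mu^\sigma\sup_\gamma\|X_\gamma S_\mu f\|_{L^2(Q)}.$$
For $\sigma\ge n/2$, the segments with $\beta=0$ control integrals such as (1.2).

The family of segments is invariant under translations in $y$ and under $\beta\mapsto-\beta$. This has several consequences:

- $L^2(Q)$ can be replaced by $L^2_{ul}$ in the definition.
- The norm is invariant under complex conjugation.
- Convolution with an $L^1$ kernel is bounded. Applying this to each dyadic piece, we see that $\nabla:\mathcal M^{\sigma+1}\to\mathcal M^\sigma$ and $\Lambda^{-2}:\mathcal M^\sigma\to\mathcal M^{\sigma+2}$ are bounded.

The norm is also lower semicontinuous on $L^2$, so the inequalities of Minkowski and Fatou apply to it.

For a function $a$ on $[0,T]\times\mathbb R^n$, $\xi\in\mathbb R^n$ and $t,t_0\in[0,T]$ in either order, let
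$$\Phi_\xi a(t,t_0)(x)=|\xi|\int_{t_0}^t\big(e^{i(t-\tau)\Delta}a(\tau)\big)\big(x-2(t-\tau)\xi\big)\,d\tau .$$
This solves $(\partial_t+2\xi\cdot\nabla-i\Delta)\Phi_\xi a=|\xi|a$ and vanishes at $t=t_0$. We define
$$[a]=\sum_\mu\mu^{r+1}\sup_{|\xi|\ge4\mu,\ t,\ t_0}\Big(\|\Phi_\xi S_\mu a(t,t_0)\|_{L^2_{ul}}+\|\Phi_\xi S_\mu\bar a(t,t_0)\|_{L^2_{ul}}\Big).$$
For a vector we sum over the components. Note that $[\bar a]=[a]$.

## 4. The linear estimates

Here we prove Theorem 1. We first treat $L_0=\partial_t-i\Delta-a\cdot\nabla$, and then remove the term with $b$.

### 4.1. The parametrix

Choose $q\in C_c^\infty$ with $\sum_{\xi\in\mathbb Z^n}q(\eta-\xi)=1$. For $f\in L^2$ and $\xi\in\mathbb Z^n$ set
$$p_\xi=e^{-ix\cdot\xi}e^{i(t-t_0)\Delta}q(D-\xi)f .$$
These functions have spectrum in a fixed ball, so $\sum_\xi\|p_\xi\|_{H^{r+1}}^2\lesssim\|f\|_{L^2}^2$. Define
$$a_\xi=\sum_{\mu\le|\xi|/4}S_\mu a,\qquad\phi_\xi=i\frac{\xi}{|\xi|}\cdot\Phi_\xi a_\xi(t,t_0),$$
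with $a_\xi=0$ and $\phi_\xi=0$ if $|\xi|<4$. Then
$$(\partial_t+2\xi\cdot\nabla-i\Delta)\phi_\xi=i\xi\cdot a_\xi,\qquad\|\phi_\xi\|_{H^{r+1}_{ul}}\lesssim[a].\tag{4.1}$$
For $|\xi|\ge4$, $a_\xi$ is a mollification of $a$ at scale $|\xi|^{-1}$. Hence for all $\xi$,
$$|\xi|\,\|a-a_\xi\|_{H^r_{ul}}\lesssim\|a\|_{H^{r+1}_{ul}}.\tag{4.2}$$
The parametrix and its error are
$$\mathcal K(t,t_0)f=\sum_\xi e^{ix\cdot\xi}e^{\phi_\xi}p_\xi,\qquad E(t,t_0)=L_0\mathcal K(t,t_0).$$

**Lemma 1.** *The operators $\mathcal K$ and $E$ are strongly continuous on $L^2$, and $\mathcal K(t_0,t_0)=I$. Moreover,*
$$\|\mathcal K-e^{i(t-t_0)\Delta}\|\lesssim e^{C[a]}[a],\qquad\|E\|\lesssim e^{C[a]}\big([a]+\|a\|_{L^\infty H^{r+1}_{ul}}\big).$$

*Proof.* Since $2r>n$, the Cauchy–Schwarz inequality on the Fourier side gives
$$\Big\|\sum_\xi e^{ix\cdot\xi}g_\xi\Big\|_{L^2}^2\lesssim\sum_\xi\|g_\xi\|_{H^r}^2.\tag{4.3}$$
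Taking $g_\xi=(e^{\phi_\xi}-1)p_\xi$ proves the first bound.

The function $e^{ix\cdot\xi}p_\xi$ solves the free equation. Together with (4.1), this gives
$$Ef=-\sum_\xi e^{ix\cdot\xi}e^{\phi_\xi}\Big(i\xi\cdot(a-a_\xi)p_\xi+(i\nabla\phi_\xi+a)\cdot\nabla\phi_\xi\,p_\xi+(2i\nabla\phi_\xi+a)\cdot\nabla p_\xi\Big).$$
The coefficients of $p_\xi$ and $\nabla p_\xi$ are controlled in $H^r_{ul}$ by (4.1) and (4.2). So (4.3) proves the second bound.

If $f$ has compact spectrum, the sums are finite. They are continuous in $(t,t_0)$ because $a\in C([0,T];H^{r+1})$. The general case follows by density. ∎

### 4.2. The case $b=0$

Let $\mathcal R(t)$ be a bounded, strongly measurable family of real-linear operators on $L^2$. We solve $L_0v=\mathcal Rv+h$, $v(0)=v_0$ in the form
$$v(t)=\mathcal K(t,0)v_0+\int_0^t\mathcal K(t,\tau)g(\tau)\,d\tau.\tag{4.4}$$
With $\tilde E(t,\tau)=E(t,\tau)-\mathcal R(t)\mathcal K(t,\tau)$, the equation for $g$ is
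$$g(t)+\int_0^t\tilde E(t,\tau)g(\tau)\,d\tau=h(t)-\tilde E(t,0)v_0 .$$
This Volterra equation has a solution satisfying
$$\|g\|_{L^1L^2}\le e^{Tc}\big(\|h\|_{L^1L^2}+Tc\|v_0\|_{L^2}\big),\qquad c=\sup\|\tilde E\|.\tag{4.5}$$
Thus $v\in C([0,T];L^2)$, and (1.3) holds with $\sigma=0$. The same construction works backward in time, and with $\bar a$ in place of $a$.

For uniqueness, suppose first that $v\in L^\infty L^2$, $L_0v=0$ and $v(0)=0$. Given $t_1$ and $w_1\in H^1$, solve
$$w_t=i\Delta w+\nabla\cdot(\bar aw),\qquad w(t_1)=w_1$$
on $[0,t_1]$ with $w\in C([0,t_1];H^1)$. This is possible because, by (3.2), the equation for $\Lambda w$ is of the type just treated.

Now $e^{-it\Delta}v$ is bounded in $L^2$ and Lipschitz in $H^{-1}$, while $e^{-it\Delta}w$ is bounded in $H^1$ and Lipschitz in $L^2$. So we may differentiate $\langle v,w\rangle$, and its derivative is zero. Hence $v(t_1)=0$. For general $\mathcal R$ we treat $\mathcal Rv$ as a forcing term and use Gronwall's inequality.

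### 4.3. Proof of Theorem 1

The term $b\cdot\nabla\bar v$ is nonresonant. We remove it by a change of unknown, as in [C]. Let
$$\kappa=\max(1,\|b\|_{L^\infty}),\qquad W=(\kappa^2-\Delta)^{-1}\nabla,\qquad\mathcal Bv=\tfrac i2\,b\cdot W\bar v .$$
Then $\|\mathcal B\|_{L^2\to L^2}\le\frac14$. Using $\Delta W=\kappa^2W-\nabla$, we compute
$$L_0(I+\mathcal B)=(I+\mathcal B)L+\mathcal R',\tag{4.6}$$
where
$$\mathcal R'v=\Big(\kappa^2b+\tfrac i2(b_t-i\Delta b)\Big)\cdot W\bar v+\sum_j\partial_jb\cdot W\partial_j\bar v+\mathcal B(a\cdot\nabla v+b\cdot\nabla\bar v)-a\cdot\nabla\mathcal Bv .$$
Since $s-3>n/2$, the functions $b_t$, $\nabla^2b$ and $\nabla a$ are bounded. Hence $\mathcal R'$ is bounded on $L^2$.

The operator $I+\mathcal B$ is invertible on $L^2$ and Lipschitz in $t$. It is also invertible on $H^{-2}$, because $\mathcal B^2$ maps $H^{-2}$ into $L^2$. Therefore $\tilde v=v+\mathcal Bv$ transforms $Lv=\mathcal Rv+h$ into an equivalent equation of the type solved in Section 4.2. This proves the theorem for $\sigma=0$, with an additional bounded term $\mathcal R$ allowed. For $0<\sigma\le s-1$ we apply this to $\Lambda^\sigma v$, using (3.2).

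Finally, suppose that $\varepsilon\le1$. Then $\kappa=1$, and the operators $\mathcal B$, $\mathcal R'$, $E$ and $\mathcal K-e^{i(t-t_0)\Delta}$ all have norm $O(\varepsilon)$. So (4.4) and (4.5) give (1.4). ∎

## 5. Estimates along rays

### 5.1. Basic estimates

**Lemma 2.** *Let $f\in H^\sigma$ be supported in $Q_k$, with $\sigma\ge0$. Set $g=S_\mu f$ and $A=\mu^{-\sigma}\|f\|_{H^\sigma}$. For all $N$, all multi-indices $\alpha$, all $|\beta|\le1$ and all segments $\gamma$,*
$$\|\langle x-k\rangle^Ng\|_{L^2}\lesssim A,\tag{5.1}$$
$$\|\partial^\alpha e^{i\beta\Delta}g\|_{L^2(Q+y)}\lesssim\mu^{|\alpha|}\langle(y-k)/\mu\rangle^{-N}A,\tag{5.2}$$
$$\|X_\gamma g\|_{L^2(Q)}\lesssim A\log(2\mu).\tag{5.3}$$

*Proof.* We may take $k=0$. The first two bounds follow by differentiating $\hat g$ and $\eta^\alpha e^{-i\beta|\eta|^2}\hat g$. In the second case each derivative costs at most a factor $O(\mu)$.

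By (5.2), the part of $\gamma$ where $|y|\ge\mu^2$ contributes $O(A)$ to (5.3). The rest of $\gamma$ has the form
$$y=y_0+\ell e,\quad\beta=\beta_0+\kappa\ell,\quad0\le\ell\le R,\qquad|e|=1,\quad R\le2\mu^2,\quad|\kappa|R\le2 .$$
The corresponding operator is a Fourier multiplier with
$$|m(\eta)|\le\min(R,2/|\Omega(\eta)|),\qquad\Omega(\eta)=e\cdot\eta-\kappa|\eta|^2 .$$
Where $|\kappa\Omega|\ge\frac18$ we have $|m|^2\le16|\kappa|R\le32$. Where $|\Omega|\ge1$ we have $|m|\le2$. On the remaining set, $|\nabla\Omega|^2=1-4\kappa\Omega\ge\frac12$.

For $\theta\le1$ consider $E_\theta=\{|\Omega|\le\theta,\ |\nabla\Omega|^2\ge\frac12\}$. It is covered by the $n$ sets $\{|\Omega|\le\theta,\ |\partial_j\Omega|\ge(2n)^{-1/2}\}$. Since $\Omega$ is quadratic, the $j$-th set meets each line parallel to the $j$-th axis in measure $O(\theta)$. The one-dimensional Sobolev inequality then gives
$$\int_{E_\theta}|\hat h|^2\,d\eta\lesssim\theta\,\|\langle x\rangle h\|_{L^2}^2 .$$
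We apply this to $g$ and to a unit vector $h\in L^2(Q)$. Summing over dyadic $\theta\le1$, we obtain
$$\int|m|\,|\hat g|\,|\hat h|\,d\eta\lesssim A\Big(1+\sum_\theta\min(R\theta,1)\Big)\lesssim A\log(2\mu).\qquad∎$$

### 5.2. Bounds for the phase

**Proposition 2.** *Let $T\le\frac12$. Then*
$$[a]\lesssim\|a(0)\|_{\mathcal M^{r+1}}+\int_0^T\|(\partial_t-i\Delta)a\|_{\mathcal M^{r+1}}\,dt,\tag{5.4}$$
*and, for $\sigma>r+\frac32$,*
$$[a]\lesssim\sum_k\|\psi_ka\|_{L^\infty H^\sigma}.\tag{5.5}$$

*Proof.* By Duhamel's formula, it suffices to prove $[a]\lesssim\|g\|_{\mathcal M^{r+1}}$ for $a(\tau)=1_{\tau\ge\tau'}e^{i(\tau-\tau')\Delta}g$. In this case
$$\Phi_\xi a=\pm\tfrac12X_\gamma g,\qquad\Phi_\xi\bar a=\pm\tfrac12X_{\gamma'}\bar g .$$
Both $\gamma$ and $\gamma'$ are parametrized by an interval of $\tau$, with $y=-2(t-\tau)\xi$. We have $\beta=t-\tau'$ on $\gamma$ and $\beta=t+\tau'-2\tau$ on $\gamma'$. In both cases $|\beta|\le2T\le1$, and (5.4) follows.

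For (5.5) it suffices to treat a function $h(\tau)$ supported in $Q$ for all $\tau$. Let $A=\mu^{-\sigma}\|h\|_{L^\infty H^\sigma}$ and $|\xi|\ge4\mu$. We claim that for every $\theta>0$,
$$\|\Phi_\xi S_\mu h(t,t_0)\|_{L^2(Q+x_0)}\lesssim_\theta\mu^{(1+\theta)/2}A.\tag{5.6}$$
Summing (5.6) over $\mu$ gives (5.5).

Put $y(\tau)=x_0-2(t-\tau)\xi$. By (5.2), the times with $|y(\tau)|\ge\mu^{1+\theta}$ contribute $O(A)$. The other times form an interval $I$ with $|I|\le\mu^{1+\theta}/|\xi|$. Pair their contribution with a unit vector $g\in L^2(Q+x_0)$. By (5.1), the result is at most
$$|\xi|\int_I|\langle S_\mu h(\tau),G(\tau)\rangle|\,d\tau\lesssim A|\xi||I|^{1/2}\|\langle x\rangle^{-1}G\|_{L^2_{\tau,x}},$$
where
$$\hat G(\tau,\eta)=1_{|\eta|\le2\mu}\,e^{-i(\tau-t)(|\eta|^2+2\xi\cdot\eta)}\hat g(\eta).$$

Choose coordinates in which $\xi=|\xi|e_1$. Then $\partial_{\eta_1}(|\eta|^2+2\xi\cdot\eta)\ge|\xi|$ on the support of $\hat G$. A change of variable in $\eta_1$ and Plancherel's theorem give the local smoothing bound
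$$\sup_{x_1}\|G\|_{L^2_{\tau,x'}}\lesssim|\xi|^{-1/2}.$$
Hence $\|\langle x\rangle^{-1}G\|_{L^2_{\tau,x}}\lesssim|\xi|^{-1/2}$, which proves (5.6). ∎

### 5.3. Proof of Theorem 2

a) We write $gh=\sum_k(\psi_kg)(\chi_kh)$. By (5.3), the algebra property and (3.1),
$$\|gh\|_{\mathcal M^\sigma}\lesssim\sum_k\|\psi_kg\|_{H^{\sigma'}}\|\chi_kh\|_{H^{\sigma'}}\lesssim\|g\|_{H^{\sigma'}}\|h\|_{H^{\sigma'}}.$$

b) By (5.4), the linear part of $A$ contributes $O(M+TM')$. For the other terms let $w_k=\chi_k\partial^\alpha u$ with $|\alpha|\le1$. The energy identity gives
$$\|w_k\|_{L^\infty H^{s-3/2}}^2\le\|w_k(0)\|_{H^{s-3/2}}^2+2\int_0^T\|(\partial_t-i\Delta)w_k\|_{H^{s-2}}\|w_k\|_{H^{s-1}}\,dt .$$
The commutator $[\Delta,\chi_k]$ has order one, so (3.1) yields
$$\sum_k\|\chi_kU\|_{L^\infty H^{s-3/2}}^2\lesssim M^2+TM'^2 .$$
If $A_j$ is a monomial of degree $j\ge2$, then $\psi_kA_j(U)=\psi_kA_j(\chi_kU)$. Now (5.5) with $\sigma=s-\frac32$ gives $[A_j(U)]\lesssim(M^2+TM'^2)^{j/2}$. ∎

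## 6. The probabilistic estimates

### 6.1. Basic estimates

Let $\omega_k$ be independent uniform signs. We use three standard facts.

*Symmetrization* [LT, Lemma 6.3]. For a finite family of independent mean zero random vectors and a continuous seminorm,
$$\mathbb E\Big\|\sum f_k\Big\|^2\le4\,\mathbb E\Big\|\sum\omega_kf_k\Big\|^2 .$$

*Chaining* [LT, Chapters 4 and 11]. Let $h_k(\gamma)$ be finitely many vectors in a Hilbert space, indexed by $\gamma$ in a countable set. Suppose that the sequences $(h_k(\gamma))_k$ have $\ell^2$ norm at most $D$. Suppose also that, for some $B\ge2$ and all $0<\theta<1$, they can be covered by $(B/\theta)^C$ balls of radius $\theta D$. Then
$$\mathbb E\sup_\gamma\Big\|\sum_k\omega_kh_k(\gamma)\Big\|^2\lesssim_CD^2\log B.\tag{6.1}$$
This is Dudley's entropy bound. It applies because Hilbert-valued Rademacher sums are subgaussian.

*Uniform entropy* [VW, Lemmas 2.6.15 and 2.6.18, Theorem 2.6.7]. Let $V$ be a real vector space of measurable functions on a probability space $(S,\nu)$, with $\dim V\le n+1$. Let $\rho:\mathbb R\to[-2,2]$ be monotone. For $0<\theta<1$, the class $\{\rho\circ\ell:\ell\in V\}$ can be covered by $(C/\theta)^C$ balls of radius $\theta$ in $L^2(\nu)$. The constant $C$ depends only on $n$, and in particular not on $\nu$.

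**Proposition 3.** *Let $H_k$ be finitely many $C^1$ functions on $\mathbb R^n\times[-1,1]$, with values in a Hilbert space $\mathcal H$, such that*
$$\|H_k(y,\beta)\|+\|\nabla_{y,\beta}H_k(y,\beta)\|\le Bc_k\langle y-k\rangle^{-4}.\tag{6.2}$$
*Let $\Gamma$ be any family of segments, and let $H=\sum\omega_kH_k$.*

*a) If $\|\int_\gamma H_k\,|dy|\|\le Dc_k$ for all $k$ and all $\gamma\in\Gamma$, then*
$$\mathbb E\sup_{\gamma\in\Gamma}\Big\|\int_\gamma H\,|dy|\Big\|^2\lesssim D^2\log(2+B/D)\sum_kc_k^2 .$$

*b) If $\int_\gamma\|H_k\|^2|dy|\le D^2c_k^2$ for all $k$ and all $\gamma\in\Gamma$, then the same bound holds for $\mathbb E\sup_{\gamma\in\Gamma}\int_\gamma\|H\|^2|dy|$.*

*Proof.* Normalize $\sum c_k^2=1$. By continuity in the endpoints we may take $\Gamma$ countable. We split $\Gamma$ into $n$ families according to the largest component of the spatial direction, and treat the first. Then
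$$\gamma=\{(y_1,\,p+qy_1,\,\beta_0+\beta_1y_1):y_-\le y_1\le y_+\},\qquad p,q\in\mathbb R^{n-1},\quad|q_j|\le1 .$$
On $\gamma$, $|dy|$ is a constant multiple of $dy_1$, with a constant between $1$ and $\sqrt n$. Let $H_k^\gamma(y_1)$ be the restriction of $H_k$ to $\gamma$, extended by zero outside $[y_-,y_+]$.

To each $\gamma$ we attach the following $n+2$ functions of $(k,y_1)\in\mathbb Z^n\times\mathbb R$:
$$1_{y_1-y_-\ge0},\qquad1_{y_+-y_1\ge0},\qquad\arctan(\beta_0+\beta_1y_1),\qquad\arctan(p_j+q_jy_1-k_j)\quad(2\le j\le n).$$
Call them $G_l^\gamma$. Each is a fixed monotone function of an element of $V=\operatorname{span}(1,y_1,k_2,\dots,k_n)$. We claim that
$$\|H_k^\gamma(y_1)-H_k^{\gamma'}(y_1)\|\lesssim Bc_k\langle y_1-k_1\rangle^{-2}\sum_l|G_l^\gamma-G_l^{\gamma'}|(k,y_1).\tag{6.3}$$

If $y_1$ belongs to just one of the two parameter intervals, then one of the indicators differs, and (6.3) follows from (6.2). If it belongs to both, we change one coordinate at a time. For $y_j$ we integrate the bound
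$$\|\partial_jH_k\|\le Bc_k\langle y_1-k_1\rangle^{-2}\langle y_j-k_j\rangle^{-2},$$
which produces the difference of arctangents. For $\beta$ we use that $\arctan$ is bi-Lipschitz on $[-1,1]$. This proves (6.3).

Let $\nu$ be the probability measure on $\mathbb Z^n\times\mathbb R$ with density $\pi^{-1}c_k^2\langle y_1-k_1\rangle^{-2}$. By (6.3) and Cauchy–Schwarz,
$$\sum_k\|H_k^\gamma-H_k^{\gamma'}\|_{(L^1\cap L^2)(\mathbb R;\mathcal H)}^2\lesssim B^2\sum_l\|G_l^\gamma-G_l^{\gamma'}\|_{L^2(\nu)}^2 .$$
We apply the uniform entropy bound to each $l$ and intersect the coverings. In the metric on the left, $\Gamma$ is then covered by $\big(C(2+B/D)/\theta\big)^C$ sets of diameter $\theta D$.

Now (6.1) with $h_k(\gamma)=\int H_k^\gamma\,dy_1\in\mathcal H$ proves a). With $h_k(\gamma)=H_k^\gamma\in L^2(\mathbb R;\mathcal H)$ it proves b). ∎

### 6.2. Proof of Theorem 3

By Fatou's lemma it suffices to consider finite sums. By symmetrization we may condition on the $f_k$ and insert independent signs. For fixed $\mu$ we take
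$$\mathcal H=L^2(Q),\qquad H_k(y,\beta)=(e^{i\beta\Delta}S_\mu f_k)(\cdot+y),\qquad c_k=\mu^{-s}\|f_k\|_{H^s}.$$
By Lemma 2, Proposition 3a applies with $B=C\mu^6$ and $D=C\log(2\mu)$. Averaging over the $f_k$ gives
$$\mathbb E\sup_\gamma\|X_\gamma S_\mu u_0\|_{L^2(Q)}^2\lesssim\mu^{-2s}\log^3(2\mu)\,\delta^2 .$$
We take square roots, multiply by $\mu^\sigma$ and sum over $\mu$. ∎

## 7. Global solutions

In this section $n\ge6$, $s\ge50n+150$, $r=(n+1)/2$ and $m=2n+5$. We consider only $t\ge0$, since $\bar u(-t)$ solves an equation of the same type.

### 7.1. Basic estimates

With $I$ ranging over line segments in $\mathbb R^n$, define
$$\|f\|_{X^j}=\sum_{|\alpha|\le j}\sup_I\Big|\int_I\partial^\alpha f\Big|,\qquad\|f\|_{p,q}=\sup_{|e|=1}\|f\|_{L^p(e^\perp;L^q(\mathbb Re))}.$$

**Lemma 3.** *We have*
$$\|f\|_{W^{m-1,\infty}}+\|f\|_{\mathcal M^{r+2}}\lesssim\|f\|_{X^m},\tag{7.1}$$
$$\|e^{it\Delta}f\|_{X^0}+\|e^{it\Delta}f\|_{\infty,2}\lesssim|t|^{-(n-1)/2}\big(\|f\|_{L^1}+\|f\|_{1,2}\big),\tag{7.2}$$
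$$\|e^{it\Delta}f\|_{3,2}\lesssim\langle t\rangle^{-5/6}\sum_{|\alpha|\le2n}\|\partial^\alpha f\|_{3/2,2},\tag{7.3}$$
$$\|e^{it\Delta}f\|_{X^0}\lesssim\langle t\rangle^{-5/4}\sum_{|\alpha|\le n}\|\partial^\alpha f\|_{4/3,1}.\tag{7.4}$$

*Proof.* The first bound in (7.1) follows from the fundamental theorem of calculus. For the second, let $g=S_\mu f$ and write
$$e^{i\beta\Delta}g=g+i\int_0^\beta\Delta e^{i\beta'\Delta}g\,d\beta'.$$
On functions of frequency $\mu$, the operator $\Delta e^{i\beta'\Delta}$ is convolution with a kernel of $L^1$ norm $O(\mu^{n+2})$. For fixed $\beta'$, the points of $\gamma$ at which $\beta'$ lies between $0$ and $\beta$ form a subsegment. Thus Fubini's theorem gives
$$\|X_\gamma g\|_{L^\infty}\lesssim\mu^{n+2}\|g\|_{X^0}\lesssim\mu^{n+2-m}\|f\|_{X^m}.$$
This suffices because $m>r+n+4$.

For the other bounds take $e=e_1$ and write $e^{it\Delta}=e^{it\Delta'}e^{it\partial_1^2}$. The second factor is unitary on $L^2(dx_1)$. For $1\le p\le2$, the first factor maps $L^p(\mathbb R^{n-1})$ to $L^{p'}(\mathbb R^{n-1})$ with norm $O(|t|^{-(n-1)(1/p-1/2)})$. This also holds for Hilbert-valued functions. Taking $p=1$ gives the second bound in (7.2), and taking $p=3/2$ gives (7.3) for $|t|\ge1$.

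For an interval $I$ in the $x_1$ variable,
$$\int_Ie^{it\Delta}f\,dx_1=e^{it\Delta'}\int f(x_1,\cdot)\,\Theta(x_1)\,dx_1,\qquad\Theta=e^{it\partial_1^2}1_I .$$
The function $\Theta$ is a Fresnel integral, so it is bounded uniformly in $t$ and $I$. The case $p=1$ gives the first bound in (7.2). The case $p=4/3$ and the embedding $W^{n,4}(\mathbb R^{n-1})\subset L^\infty$ give (7.4) for $|t|\ge1$.

For $|t|\le1$, both (7.3) and (7.4) follow from unitarity on $L^2$-based Sobolev spaces and Sobolev embedding. ∎

**Lemma 4.** *Let $z=e^{it\Delta}u_0$ and*
$$Z=\|u_0\|_{H^s}+\sup_{t\ge0}\,\langle t\rangle^{12/5}\big(\|z(t)\|_{X^{m+3}}+\|z(t)\|_{\infty,2}\big).$$
*Under (H), $\mathbb EZ^2\lesssim\delta^2$.*

*Proof.* We reduce to finite sums and random signs as in Section 6.2. Fix a dyadic $J\ge1$ and $|\alpha|\le m+3$. We take
$$\mathcal H=\mathbb C,\qquad H_k(y,\beta)=\partial^\alpha e^{it\Delta}f_k(y),\quad t=J(1+\beta),\qquad c_k=\|f_k\|_{H^s}.$$
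Commuting $\langle y-k\rangle^4$ with the free flow and using Sobolev embedding gives (6.2) with $B=CJ^5$.

Let $\Gamma$ consist of the segments on which $t$ is constant, with $t\in[J,2J]$, or $t\in[0,2]$ if $J=1$. Both parts of Proposition 3 apply with $D=CJ^{-5/2}$. This follows from (7.2) if $J>1$, and from (6.2) if $J=1$. Therefore
$$\mathbb EZ^2\lesssim\delta^2\sum_JJ^{24/5-5}\log(2J)\lesssim\delta^2.\qquad∎$$

### 7.2. Proof of Theorem 5

By Lemma 4 and Chebyshev's inequality, it suffices to prove the conclusion whenever $Z>0$ is sufficiently small. By (7.1), Proposition 1 provides a local solution. Hölder's inequality gives
$$\|z(t)\|_{3,2}\le\|z(t)\|_{\infty,2}^{1/3}\|z(t)\|_{L^2}^{2/3}\le Z\langle t\rangle^{-4/5}.$$
Assume that on an interval $[0,T_*]$ we have
$$\|u(t)\|_{H^s}+\langle t\rangle^{4/5}\|u(t)\|_{3,2}\le4Z.\tag{7.5}$$
We will improve $4Z$ to $3Z$.

*Step 1. Decay.* Let $|\alpha|\le m+n+4=3n+9$. By Bernstein's inequality,
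$$\|\partial^\alpha S_\mu u\|_{3,2}\lesssim\mu^{3n+9}\|u\|_{3,2}^{15/16}\big(\mu^{n-s}\|u\|_{H^s}\big)^{1/16}.$$
This is summable in $\mu$ because $s>49n+144$. Interpolating once more with $L^2$, we obtain
$$\|\partial^\alpha u\|_{3,2}\lesssim Z\langle t\rangle^{-3/4},\qquad\|\partial^\alpha u\|_{8/3,2}\lesssim Z\langle t\rangle^{-9/16}.\tag{7.6}$$
To estimate $F(U)$ we use
$$\|gh\|_{3/2,2}\lesssim\|g\|_{3,2}\big(\|h\|_{3,2}+\|\nabla h\|_{3,2}\big),\qquad\|gh\|_{4/3,1}\le\|g\|_{8/3,2}\|h\|_{8/3,2},$$
and place any further factors in $L^\infty$. This gives
$$\sum_{|\alpha|\le2n}\|\partial^\alpha F\|_{3/2,2}\lesssim Z^2\langle t\rangle^{-3/2},\qquad\sum_{|\alpha|\le m+n+3}\|\partial^\alpha F\|_{4/3,1}\lesssim Z^2\langle t\rangle^{-9/8}.$$
Duhamel's formula, (7.3) and (7.4) now yield
$$\|u-z\|_{3,2}\lesssim Z^2\langle t\rangle^{-5/6},\qquad\|u\|_{X^{m+3}}\lesssim Z\langle t\rangle^{-9/8}.\tag{7.7}$$

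*Step 2. The coefficients.* Consider the derivatives of $a(U),b(U)$ of order at most $m+2$, and those of $\partial_ta(U),\partial_tb(U)$ of order at most $m$. By the equation, they are polynomials without constant term in the derivatives of $u,\bar u$ of order at most $m+3$.

Their linear parts are bounded in $X^0$ by (7.7). For the other terms we use (7.6) together with
$$\|gh\|_{X^0}\le\|g\|_{\infty,2}\|h\|_{\infty,2},\qquad\|g\|_{\infty,2}\lesssim\sum_{|\alpha|\le n}\|\partial^\alpha g\|_{3,2}.$$
Thus
$$\|(a,b)\|_{X^{m+2}}+\|\partial_t(a,b)\|_{X^m}\lesssim Z\langle t\rangle^{-9/8}.$$
By (5.4) and (7.1), on each interval $[t_0,t_1]\subset[0,T_*]$ of length at most $\frac12$, the quantity $\varepsilon$ of Theorem 1 is $O(Z\langle t_0\rangle^{-9/8})$.

*Step 3. The energy.* Apply $\Lambda^{s-2}$ to (2.1). By (3.3) and the tame product estimate, $L_u\Lambda^su=h$ with
$$\|h\|_{L^2}\lesssim\|u\|_{W^{3,\infty}}\|u\|_{H^s}\lesssim Z^2\langle t\rangle^{-9/8}.$$
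Hence (1.4) gives
$$\|e^{-it_1\Delta}u(t_1)-e^{-it_0\Delta}u(t_0)\|_{H^s}\lesssim Z^2\langle t_0\rangle^{-9/8}.\tag{7.8}$$

Summing (7.8) over consecutive intervals and using (7.7), we bound the left side of (7.5) by $2Z+CZ^2\le3Z$. That quantity is continuous in $t$, so (7.5) holds as long as the solution exists.

By (7.1) and (7.7), $u(t)$ stays bounded in $H^s\cap\mathcal M^{r+2}$. So Proposition 1 extends the solution by a fixed time at each step, and $u$ is global. Finally, (7.8) shows that $e^{-it\Delta}u(t)$ is Cauchy in $H^s$. ∎

## 8. Exceptional signs

We prove Theorem 6 by testing against amplified wave packets. This is Mizohata's method [M], in the dual form used in [KO].

Choose $\zeta\in C_c^\infty(B(0,\frac12))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,\frac13)$. Choose a real $\zeta_0\in C_c^\infty(B(0,\frac16))$ with $\|\zeta_0\|_{L^2}=1$. Let $j_m=8^m$. For $m\ge m_0$ define
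$$f_{j_me_1}=m^{-1}\lambda_m^{-s}e^{i\lambda_mx_1}\zeta_0(x-j_me_1),\qquad f_{je_1}=j^{-2/3}\zeta(x-je_1)\quad(j_m<j<j_{m+1}),$$
and let all other $f_k$ vanish. The increasing sequence $\lambda_m\ge1$ will be chosen below. Whatever the choice, $\sum\|f_k\|_{H^s}^2$ is finite, and it tends to zero as $m_0\to\infty$.

Call $m$ *aligned* if $\omega_{je_1}=1$ for all $j_m<j<j_{m+1}$. The signs with infinitely many aligned $m$ form a dense $G_\delta$ set. Fix such signs, and suppose that $u\in L^\infty([0,T];H^s)$ is a solution. Below, $C_u$ denotes constants depending on its norm, and $C_m$ denotes constants depending only on $m$.

By (3.3), the function $v=\Lambda^su$ satisfies
$$v_t=i\Delta v-iu\,\partial_1v+h,\qquad\|h\|_{L^\infty L^2}\le C_u .$$
Let $m$ be aligned. Set $g=\sum_{j_m<j<j_{m+1}}f_{je_1}$, $R=j_{m+1}-j_m$ and $\lambda=\lambda_m$. For $0\le\theta\le R$ define
$$A(\theta,x)=\zeta_0\big(x-(j_m+\theta)e_1\big)\exp\Big(-\frac12\int_0^\theta g(x-\theta'e_1)\,d\theta'\Big).$$
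Then $(\partial_\theta+\partial_1+\frac12g)A=0$ and $\|A(\theta)\|_{H^2}\le C_m$. Each characteristic in the support of $A$ crosses every bump of $g$, and $\zeta=1$ along a length at least $\frac12$ of each crossing. So the integral of $g$ along it is at least $2^{m-1}$, and
$$\|A(R)\|_{L^2}\le e^{-2^{m-2}}.$$

Put $w=e^{i(\lambda x_1-\lambda^2t)}A(2\lambda t,x)$ for $0\le t\le t_m=R/(2\lambda)$. We will have $t_m<T$ for large $m$. Then
$$\frac d{dt}\langle v,w\rangle=\langle h,w\rangle+\Big\langle v,\ e^{i(\lambda x_1-\lambda^2t)}\big(\lambda(\bar u-g)A-i\Delta A-i\partial_1(\bar uA)\big)\Big\rangle .$$
On the support of $A$ we have $|u_0-g|\lesssim\lambda^{-s}$, and the equation gives $\|u(t)-u_0\|_{L^\infty}\le C_ut$. Hence the right side is bounded by $C_uC_m$. Integrating over $[0,t_m]$, we get
$$|\langle v(0),w(0)\rangle|\le C_u\big(e^{-2^{m-2}}+C_m/\lambda\big).$$

On the other hand, $\|(1-\lambda^s\Lambda^{-s})w(0)\|_{L^2}\lesssim\lambda^{-1}$. Since the supports of the $f_k$ are disjoint,
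$$\langle v(0),w(0)\rangle=\lambda^s\langle u_0,w(0)\rangle+O(C_u/\lambda)=\pm m^{-1}+O(C_u/\lambda).$$
The constants $C_m\ge R$ do not depend on the frequencies, the signs or $u$. We may therefore fix $\lambda_m\ge m^2C_m$ in advance. Then $t_m\to0$, and for all large aligned $m$,
$$m^{-1}\le C_u\big(e^{-2^{m-2}}+m^{-2}\big).$$
This is impossible. ∎
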